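\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.9cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Zb{\overline{\mathbb{Z}}}
\def\Qb{\overline{\mathbb{Q}}}
\def\cW{\mathcal{W}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}

\begin{document}
\title{The blocks of $\mathrm{Rep}_k(\mathrm{SL}_n(F))$ as twisted unipotent blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $k$ be algebraically closed of characteristic $\ell\neq p$. For $p>n$, Cui found the blocks of $\Rep_k(\SL_n(F))$ and their projective generators. We determine the structure of these blocks, with no condition on $p$. Each is equivalent to a unipotent block of an explicit disconnected group, twisted by an explicit cocycle, and has a projective generator whose endomorphism algebra we compute. The results also hold over $\Zb_\ell$, $\Zb[1/p]$ and $\C$. In general both the disconnected group and the cocycle are needed. In particular, all $\Zb[1/p]$-blocks of $\SL_n(F)$ are equivalent to depth zero categories of connected groups if and only if $p\nmid n$.
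\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Backgrounds}
\subsubsection{History}
Let $F$ be a non-archimedean local field, of any characteristic, whose residue field has $q$ elements and characteristic $p$. Let $k$ be an algebraically closed field of characteristic $\ell\ne p$. Let $G=\prod_j\GL_{n_j}(F)$ be a Levi subgroup of $\GL_n(F)$, and put $G'=G\cap\SL_n(F)$.

The complex blocks of a $p$-adic group were found by Bernstein \cite{BD}. The blocks of $\Rep_k(G)$ are due to Vign\'eras \cite{V2} (see also \cite{SS}), and Helm lifted them to integral coefficients \cite{He1}. Cui obtained a coarse decomposition of $\Rep_k(G')$ in \cite{C1}. In \cite{C2} it is refined to the block decomposition, with a projective generator for each block, when $p$ does not divide the order of the Weyl group. That paper raises two questions: what is the endomorphism algebra of a projective generator, and do the blocks reduce to depth zero?

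Dat's functoriality principle \cite{D2} predicts that a block is governed by the centraliser of a parameter in the dual group. For $\GL_n(F)$, reductions to principal blocks are given by Dat \cite{D3} and Chinello \cite{Chi}. For tame groups with $p$ prime to the order of the Weyl group, Dat and Fintzen \cite{DF} reduce every $\Zb[1/p]$-block to depth zero. For $\SL_n(F)$ this requires $p>n$. For all $p$, complex blocks of $\SL_n(F)$ are described by Hecke algebras in \cite{GR,ABPS2}.

We answer both questions of \cite{C2} for every $p$ and every $\ell\neq p$. The reduction we obtain goes past depth zero, to unipotent blocks.

\subsubsection{Decomposition of category}
We treat three situations together. For a set $S$ of primes, let $R\subset\C$ be the ring obtained from $\Zb$ by inverting the primes outside $S$. Let $K\subset W_F$ be the kernel of $I_F\to\prod_{\ell\in S}\Z_\ell(1)$. The coefficient ring $\Lambda$ is an $R$-algebra, as follows.
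\[
\begin{array}{c|c|c}
S&K&\Lambda\\\hline
\{\ell\}&\text{prime-to-$\ell$ inertia}& k\text{ or }\Zb_\ell\\
\text{all primes}\neq p&\text{wild inertia}&\Zb[1/p]\\
\emptyset&\text{inertia}&\C
\end{array}
\]
All representations are smooth, and all equivalences are $\Lambda$-linear.

A \textbf{parameter} of $G$ is a tuple $\rho=(\rho_j)$ of isomorphism classes of semisimple complex representations of $W_F$, of dimensions $n_j$. A \textbf{$K$-parameter} $\phi$ is the restriction to $K$ of a parameter, and $Y_\phi$ is the set of parameters restricting to $\phi$. The block decomposition for $G$ is
\[
\Rep_\Lambda(G)=\prod_\phi\Rep_\Lambda(G)_\phi .
\]
Let $C\subset F^\times$ be the image of $K$ under class field theory. It is compact and open, and we fix a splitting $F^\times=C\times\Gamma$. The smooth characters of $C$, extended trivially on $\Gamma$, act on $K$-parameters by twisting. Write $[\phi]$ for the orbit of $\phi$. Let $\Rep_\Lambda(G')_{[\phi]}$ consist of the $V$ such that $\ind_{G'}^GV$ lies in the product of the blocks indexed by $[\phi]$. Then $\Rep_\Lambda(G')$ is the product of these subcategories. For $\Lambda=k$ this is the decomposition of \cite{C1}.

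\subsection{Main results}
\subsubsection{The group attached to a parameter}\label{ssH}
Fix $\phi=(\phi_j)$. Let $\Sigma$ be the disjoint union of the sets of irreducible constituents of the $\phi_j$. It is a finite $W_F$-set. For $\alpha\in\Sigma$, let $e_\alpha$ be its multiplicity and $W_\alpha=W_{F_\alpha}$ its stabiliser. The extension $F_\alpha/F$ is tame. Put
\[
H=\Big\{(h_\alpha)\in\prod_{\alpha\in\Sigma}\GL_{e_\alpha}(F^{\rm sep}):\ h_{w\alpha}=w(h_\alpha)\text{ for }w\in W_F\Big\}\cong\prod_{\alpha\in\Sigma/W_F}\GL_{e_\alpha}(F_\alpha).
\]
Let $\delta(h)=\prod_{\alpha\in\Sigma}\det h_\alpha\in F^\times$ and $H'=\ker\delta$. Then $H'$ is the group of $F$-points of a connected, quasi-split, tame reductive group.

Let $X$ be the group of characters $\chi$ of $C$ with $\chi\phi=\phi$. It is finite and killed by each $n_j$. It permutes $\Sigma$, so it acts on $H$ and $H'$ by $a_\chi(h)_{\chi\alpha}=h_\alpha$.

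Each $\alpha$ extends to a representation $\tilde\alpha$ of $W_\alpha$ with finite image (Section \ref{sspar}). We choose these extensions compatibly with $W_F$-conjugation. There is a unique character $\nu_{\chi,\alpha}$ of $W_\alpha/K$ with $\chi\otimes\tilde\alpha\cong\widetilde{\chi\alpha}\otimes\nu_{\chi,\alpha}$. Viewing it as a character of $F_\alpha^\times$, put
\[
\nu_\chi(h)=\prod_{\alpha\in\Sigma/W_F}\nu_{\chi,\alpha}(\det h_\alpha).
\]
This is a character of $H$ of finite order, and $\nu_{\chi\chi'}=(\nu_\chi\circ a_{\chi'})\nu_{\chi'}$.

We define the \textbf{twisted unipotent category} $\Rep_\Lambda(H'\rtimes X,\nu)_1$. An object is a representation in the principal block of $\Rep_\Lambda(H')$, together with a linear action $\chi\mapsto t_\chi$ of $X$ such that
\begin{equation}\label{twist}
a_\chi(h)\,t_\chi=\nu_\chi(h)\,t_\chi\,h .
\end{equation}

\subsubsection{The blocks}
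Let $N_\phi\subset F^\times$ be the common kernel of the characters $\xi$ of $F^\times$ such that $\xi\otimes\rho=\rho$ for all $\rho\in Y_\phi$.

\begin{thm}[Theorems \ref{thmblocks} and \ref{thmred}]\label{mainA}
For all $F$, $G'$ and $\phi$, there is an equivalence
\[
\Rep_\Lambda(G')_{[\phi]}\simeq\prod_{F^\times/\delta(H)}\Rep_\Lambda(H'\rtimes X,\nu)_1 .
\]
The blocks of the left side are indexed by $F^\times/N_\phi$, and each is equivalent to any block of $\Rep_\Lambda(H'\rtimes X,\nu)_1$. In particular, if the $\nu_\chi$ are trivial on $H'$, each is equivalent to the principal block of $H'\rtimes X$.
\end{thm}

One might hope for a connected group, or at least for no cocycle. Both hopes fail.

\begin{thm}[Section \ref{ssopt}]\label{mainB}
\begin{enumerate}
\item Every block of $\Rep_{\Zb[1/p]}(\SL_n(F))$ is equivalent to the depth zero category of a connected reductive group if and only if $p\nmid n$.
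\item For $p$ odd, $\Rep_\C(\SL_6(F))$ has a block that is not equivalent to the principal block of any reductive group, connected or not.
\end{enumerate}
\end{thm}

The groups in Theorem \ref{mainB} may be taken over any non-archimedean local field (of residual characteristic $p$ in the first part). By extension of scalars, when $p\nmid n$ every block of $\Rep_k(\SL_n(F))$ is equivalent to a depth zero block of a connected group.

\subsubsection{Projective generators}\label{ssS}
Let $Z_\phi$ be the $R$-algebra of functions on $Y_\phi$ generated by the coefficients of the polynomials $\det(T-\rho_j(w))$, $w\in W_F$. A \textbf{composition} $\lambda$ of $\phi$ is an ordered decomposition of each $\phi_j$ into non-zero $K$-parameters. It defines a standard parabolic subgroup $P=LU_P$ and a $K$-parameter of $L$, hence a set $Y_\lambda$ and a ring $Z_\lambda$. Let $\cW_\lambda$ be the corresponding component of the Gelfand--Graev representation of $L$. Put
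\[
\cP_\lambda=i_P\cW_\lambda,\qquad \cP_\phi=\bigoplus_\lambda\cP_\lambda .
\]
Suppose that $\mu$ is obtained from $\lambda$ by cutting one part into two consecutive parts. For $y\in Y_\mu$, let $\rho_1,\rho_2$ be the two corresponding representations. Direct sum gives a finite map $Y_\mu\to Y_\lambda$. The \textbf{split} $Z_\lambda\to Z_\mu$ is pull-back. The \textbf{merge} $Z_\mu\to Z_\lambda$ sends $z$ to the function given, for $x$ in general position, by
\begin{equation}\label{merge}
x\longmapsto\sum_{y\mapsto x}\frac{z(y)}{\gamma(\rho_1\otimes\rho_2^\vee)} .
\end{equation}
Here $\gamma(V)=\gamma(0,V,\psi)$ is the Deligne--Langlands factor for a fixed additive character $\psi$ and the self-dual measure. We shall see that \eqref{merge} lies in $Z_\lambda$. Let $\cS_\phi\subset\End_R(\bigoplus_\lambda Z_\lambda)$ be the algebra generated by the splits, the merges and the multiplications by elements of each $Z_\lambda$.

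Let $C_\phi\subset C$ be the common kernel of $X$. The characters of $F^\times/C_\phi$ act on parameters, and this grades $\cS_\phi$ by $F^\times/C_\phi$. The representation $\cP_\phi$ is also graded by this group, through the determinant of the support of a function. Each piece $\cP_\phi^b$ is stable under $G'$.

\begin{thm}[Theorem \ref{thmblocks}]\label{mainC}
Let $c\in F^\times/N_\phi$, and let $B$ be a set of representatives of $c/C_\phi$ modulo the determinants of central elements of $G$. Then $B$ is finite, and $\bigoplus_{b\in B}\cP_\phi^b\otimes\Lambda$ is a finitely generated projective generator of the block indexed by $c$. Its endomorphism algebra is the matrix algebra $\bigoplus_{b,b'\in B}\cS_\phi^{\,b'/b}\otimes\Lambda$.
\end{thm}

\subsection{Examples for $\SL_2(F)$}
We take $\Lambda=k$ with $\ell$ odd.

\subsubsection{Example 1}
Let $\chi$ be a character of $C$ of order two, and $\phi=1\oplus\chi$. When $p=2$ this is a wild parameter, not covered by \cite{C2} or \cite{DF}. Here $H'=F^\times$, the group $X=\Z/2$ acts by inversion, and $\nu$ is trivial. There is one block, equivalent to modules over $k[(\Z\times\mu_{\ell^\infty}(F))\rtimes\Z/2]$.

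\subsubsection{Example 2}
Let $p$ be odd, and $\phi=\alpha\oplus\alpha^q$ with $\alpha$ a tame character such that $\alpha^{q-1}$ has order two. Then $H=E^\times$ with $E/F$ unramified quadratic, $X=\Z/2$ acts through the Galois group, and $\nu$ can be chosen trivial. We get two copies of the category of modules over $k[\mu\rtimes\Z/2]$, where $\mu$ is the $\ell$-part of $\Z/(q+1)$. If $\ell\mid q+1$, these are two blocks with two simple objects each, as in \cite[\S1.3.3]{C2}. Otherwise there are four blocks.

\subsection{Notations and the strategy}
A group of \textbf{$\GL$-type} is a product $\prod_j\GL_{n_j}(F_j)$, where $F_j/F$ is finite separable and $K\subset W_{F_j}$. Examples are $G$, $H$ and their Levi subgroups. The definitions of $Y_\phi,Z_\phi,\cP_\phi,\cS_\phi$ apply to these groups, with $\psi\circ\mathrm{tr}_{F_j/F}$ on the $j$-th factor. We put $\delta=\prod_jN_{F_j/F}\circ\det$. The functors $i_P,r_P$ are normalised, and $\bar P=L\bar U_P$ is the opposite of $P$. Products of root groups carry the product of the Haar measures giving volume one to the rings of integers. Coefficients are in $R$ unless stated otherwise. The ring $R$ is a B\'ezout domain containing $\sqrt q$ and all roots of unity, and the finite quotients of $K$ have order invertible in $R$.

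An abstract equivalence between blocks of $G$ and $H$ says nothing about $G'$. We need one that respects twisting by characters, as an action of a group. To get it, we realise the endomorphism algebras for $G$ and for $H$ as the \emph{same} algebra of operators on functions of parameters, where twisting is visible. Section \ref{secGG} recalls the centre, Section \ref{secEnd} computes the algebra, Section \ref{secH} compares $G$ with $H$, and Section \ref{secDec} passes to $G'$.

Several ideas come from elsewhere. Induced Gelfand--Graev representations are classical for finite general linear groups \cite{BDK}; see \cite{Ber} for a $p$-adic use. Splits and merges in a faithful polynomial representation were used by Miemietz and Stroppel \cite{MS} for the affine Schur algebra of \cite{V3}. Formulas like \eqref{merge} occur for the Hall algebra of a curve \cite{KSV}. Local coefficients in families are studied in \cite{GK}. Our main external input is the theorem of Helm and Moss \cite{HM}.

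We do not treat inner forms. Also, when $p\mid n$, we do not decide which individual $k$-blocks are equivalent to some depth zero block of a connected group.

\section{Gelfand--Graev representations and the centre}\label{secGG}
In Sections \ref{secGG} and \ref{secEnd}, $G$ is any group of $\GL$-type.

\subsection{A projective generator}
Let $U^-$ be the lower unitriangular subgroup, with the character $\psi$ of the sum of the subdiagonal entries. Put $\cW_G=\ind_{U^-}^G\psi$. Let $P=LU_P$ be standard, that is, block upper triangular. We may view $\Phi\in i_P\cW_L$ as the scalar function $g\mapsto\Phi(g)(1)$.

\begin{fact}\label{fact}
The first three statements hold over every $\Zb[1/p]$-algebra.
\begin{enumerate}
\item The functor $i_P$ is left adjoint to $r_{\bar P}$. The unit is the inclusion of the open cell in the geometric lemma \cite{D1,DHKM1}.
\item The category decomposes by depth. Each component of $\cW_G$ of bounded depth is finitely generated and projective \cite[\S\S3, 5]{DHKM2}; see also \cite{He2}.
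\item The formula $s_P(f)(g)=\int_{U_P}f(ug)\,du$ defines a map $s_P:\cW_G\to i_P\cW_L$, whose adjoint $r_P\cW_G\to\cW_L$ is an isomorphism \cite[Theorem 2.2]{BH}.
\item Over $\C$, the Bernstein centre equals $\End(\cW_G)$ \cite{BH}. By the local Langlands correspondence it is the ring of regular functions on the set of parameters.
\end{enumerate}
\end{fact}

The proof of (3) in \cite{BH} needs only that $p$ is invertible. Indeed, on a non-open double coset $U^-wP$ some root group of $U_P$ is conjugated to a simple root group of $U^-$, so that coset has no $U_P$-coinvariants. By Fubini's theorem, the maps $s_P$ are transitive.

\begin{lem}\label{lemgen}
The sum of the $i_P\cW_L$ over standard $P$ is a projective generator. Its components of bounded depth are finitely generated.
\end{lem}
\begin{proof}
By Fact \ref{fact}(1),(2), it suffices to map this sum non-trivially to each simple $\Zb[1/p][G]$-module. Such a module is an irreducible representation over a residue field of $\Zb[1/p]$, which is algebraically closed. So it is a quotient of some $i_P\sigma$ with $\sigma$ irreducible and cuspidal. Finally $\sigma$ is admissible and generic \cite{V1}, hence a quotient of $\cW_L$.
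\end{proof}

\subsection{The integral centre}
We use Donkin's theorem \cite{Don}: over $\Z$, hence over $R$, the polynomial invariants of several square matrices under simultaneous conjugation are generated by the coefficients of the characteristic polynomials of their products. In particular, $Z_\phi$ contains the coefficients of $\det(T-\rho_j(b))$ for all $b\in R[W_{F_j}]$.

The next statement is the Helm--Moss theorem in the form we need.

\begin{thm}\label{thmcentre}
We have $\Rep_R(G)=\prod_\phi\Rep_R(G)_\phi$. The centre of $\Rep_R(G)_\phi$ and $\End(\cW_\phi)$ are both equal to $Z_\phi$.
\end{thm}
\begin{proof}
Bound the depth by $r$. For a ring $\Zb[1/p]\subset A\subset\C$, let $\mathfrak z(A)$ be the centre of the resulting category over $A$. By Lemma \ref{lemgen}, it consists of the elements of $\mathfrak z(\C)$ preserving all the lattices $i_P\cW_L$. Suppose that $z\in\mathfrak z(\C)$ preserves $\cW_G$. Then its image $z_L$ in the centre for $L$ preserves $r_P\cW_G=\cW_L$, and $z$ acts on $i_P\cW_L$ as $i_P(z_L)$. So $\mathfrak z(A)$ is the endomorphism ring of the depth $\le r$ part of $\cW_G$. It therefore commutes with extension of scalars and with products of groups, and we may take $G=\GL_n(F)$.

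Let $\mathfrak o(A)$ be the $A$-algebra generated by the coefficients of the $\det(T-\rho(w))$, on parameters of depth $\le r$. First let $A$ correspond to $\Zb_\ell$ under an isomorphism $\C\cong\Qb_\ell$, and let $F$ have characteristic zero. By \cite{He3,HM} (see \cite[\S1.1]{DHKM2}), $\mathfrak z(A)$ is the ring of invariant functions on the moduli space of parameters. By \cite[Theorem VIII.3.6]{FS} this is the excursion algebra, which is $\mathfrak o(A)$ by Donkin's theorem.

Now let $F$ have characteristic $p$. For large $m$, $\mathfrak z(A)$ is the centre of the depth $\le r$ factor of the Hecke algebra of the $m$-th principal congruence subgroup. Kazhdan's isomorphism \cite{Kaz} identifies this Hecke algebra, with its double coset basis, with that of a sufficiently close field of characteristic zero. It is compatible with the Langlands correspondence and with Deligne's isomorphism of Weil groups modulo higher ramification \cite{ABPS1,Gan}. So $\mathfrak z(A)=\mathfrak o(A)$ again.

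The correspondence commutes with $\mathrm{Aut}(\C/\Qb)$. Hence $\mathfrak z(\Zb[1/p])$ and $\mathfrak o(\Zb[1/p])$ are submodules of $\mathfrak z(\Qb)$. By the above and faithful flatness, they agree at every maximal ideal of $\Zb[1/p]$. So they are equal, and $\mathfrak z(R)=\mathfrak o(R)$.

Only finitely many $\phi$ occur in depth $\le r$. For an irreducible constituent $\alpha$ of one of them, choose $b\in R[K]$ acting as the $\alpha$-isotypic projector in all of them. Then $\det(T-\rho(b))=T^{n-d}(T-1)^d$, where $d$ is the dimension of the isotypic part. The binomial coefficients $\binom di$ span all integer-valued functions of $d\in\{0,\dots,n\}$. So the characteristic function of $Y_\phi$ lies in $\mathfrak o(R)$.
\end{proof}

Thus $\cP_\phi\otimes\Lambda$ is a finitely generated projective generator of $\Rep_\Lambda(G)_\phi$. Its endomorphism ring is $\End(\cP_\phi)\otimes\Lambda$.

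\section{The endomorphism algebra}\label{secEnd}
\subsection{Elementary morphisms}
A semi-standard parabolic subgroup $P=LU_P$ is given by an ordered partition of the indices in each factor of $G$. A unique permutation matrix, increasing on each part, conjugates it to a standard one. We use this matrix to define $\cW_L$ and $s_P$, and to identify $i_P\cW_L$ with its standard counterpart. The representation $\cW_L$ depends only on $L$.

In particular, $s_{\bar P}$ gives an isomorphism $r_{\bar P}\cW_G\cong\cW_L$. Let $m_P:i_P\cW_L\to\cW_G$ correspond to its inverse under Fact \ref{fact}(1). The \textbf{elementary morphisms} are
\[
i_P(z),\qquad i_P(s_{P_1}),\qquad i_P(m_{P_1}),
\]
where $P$ is standard, $z\in\End(\cW_L)$, and $P_1$ is a maximal standard parabolic subgroup of $L$.

By the dimension of a double coset $PxQ$ we mean that of the $F$-variety $P\backslash PxQ$. The union $\Omega_d(P,Q)$ of the double cosets of dimension $<d$ is closed. Every $(P_1,P_3)$-double coset inside $P_1xP_2yP_3$ has dimension at most the sum of those of $P_1xP_2$ and $P_2yP_3$.

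Let $P,Q$ be semi-standard with the same Levi subgroup $N$. Let $d=d(P,Q)=\dim(U_Q\cap\bar U_P)$, the dimension of $PQ$. We call $c:i_P\cW_N\to i_Q\cW_N$ \textbf{monic} if
\[
c(\Phi)(1)=\int_{U_Q\cap\bar U_P}\Phi(u)\,du\qquad\text{whenever $\Phi$ vanishes on $\Omega_d(P,Q)$.}
\]
For such $\Phi$ the integrand has compact support.

\begin{lem}\label{lemmonic}
Some composite of elementary morphisms $i_P\cW_N\to i_Q\cW_N$ is monic.
\end{lem}
\begin{proof}
If $P$ is maximal and $Q=\bar P$, then $s_{\bar P}\circ m_P$ is monic, by the definition of $m_P$ and Fact \ref{fact}(1). Parabolic induction gives the case of adjacent $P$ and $Q$.

Using a minimal gallery, it remains to treat a composite of monic maps $c$ from $P_1$ to $P_2$ and $c'$ from $P_2$ to $P_3$, where $d=d(P_1,P_2)$ and $d'=d(P_2,P_3)$ add up to $d(P_1,P_3)$. Let $\Phi$ vanish on $\Omega_{d+d'}(P_1,P_3)$.

If $x\in\Omega_{d'}(P_2,P_3)$, the right translate $x\Phi$ vanishes on $\Omega_{d+1}(P_1,P_2)$, so $c(\Phi)(x)=0$. Hence $c'c(\Phi)(1)=\int c(\Phi)(u)\,du$, over $U_{P_3}\cap\bar U_{P_2}$. For $u\in P_3$, the translate $u\Phi$ vanishes on $\Omega_d(P_1,P_2)$. So $c(\Phi)(u)=\int\Phi(vu)\,dv$, over $U_{P_2}\cap\bar U_{P_1}$. By Fubini's theorem, $c'c$ is monic.
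\end{proof}

\begin{prop}\label{propgen}
Let $P=LU_P$ and $Q=MU_Q$ be standard. Every morphism $f:i_P\cW_L\to i_Q\cW_M$ is a finite sum of composites of elementary morphisms.
\end{prop}
\begin{proof}
The map $f$ is determined by $f_1(\Phi)=f(\Phi)(1)$. We use induction on the least $e$ such that $f_1$ kills all functions vanishing on $\Omega_e(P,Q)$. If $e=0$ then $f=0$. Let $e=d+1$. On functions vanishing on $\Omega_d(P,Q)$, the map $f_1$ is a sum of maps $f_O$. Here $O$ runs over the double cosets of dimension $d$, and $f_O(\Phi)$ depends only on $\Phi|_O$. It suffices to find, for each $O$, a composite $T$ of elementary morphisms with $T_1=f_O$ on these functions.

Conjugate $Q$ by the minimal representative of $O$. Then $Q$ is semi-standard, $O=PQ$, and $L\cap Q$ and $M\cap P$ are standard in $L$ and $M$. Put
\[
N=L\cap M,\qquad P^\flat=(L\cap Q)U_P,\qquad Q^\flat=(M\cap P)U_Q .
\]
The groups $P^\flat,Q^\flat$ have Levi subgroup $N$, and $U_{Q^\flat}\cap\bar U_{P^\flat}=U_Q\cap\bar U_P$. Let $\Phi^\flat\in i_{P^\flat}\cW_N$ be the image of $\Phi$ under $i_P(s_{L\cap Q})$. It is obtained by applying $\cW_L\to r_{L\cap Q}\cW_L=\cW_N$ to the values of $\Phi$. By the geometric lemma \cite[\S5]{BZ2}, there is $\sigma\in\Hom_M(i^M_{M\cap P}\cW_N,\cW_M)$ with
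\[
f_O(\Phi)=\sigma\Big(m\mapsto\Delta_Q^{-1/2}(m)\int_{U_Q\cap\bar U_P}\Phi^\flat(um)\,du\Big),
\]
where $\Delta_Q$ is the modulus character. By transitivity of the second adjunction, some composite $i^M_{M\cap P}\cW_N\to\cW_M$ of elementary morphisms corresponds to an isomorphism from $\cW_N$ to the Jacquet module of $\cW_M$. So $\sigma$ is this composite preceded by $i_{M\cap P}^M(z)$, for some $z\in\End(\cW_N)$.

Take a monic $c:i_{P^\flat}\cW_N\to i_{Q^\flat}\cW_N$ from Lemma \ref{lemmonic}, and put $T=i_Q(\sigma)\circ c\circ i_P(s_{L\cap Q})$. Let $d'=d(P^\flat,Q^\flat)$, so that $d=d'+\dim(Q^\flat\backslash Q)$. If $x\in\Omega_{d'}(P^\flat,Q^\flat)$, then $PxQ$ has dimension $<d$. So if $\Phi$ vanishes on $\Omega_d(P,Q)$, then $m\Phi^\flat$ vanishes on $\Omega_{d'}(P^\flat,Q^\flat)$ for all $m\in M$. Since $c$ is monic, $T_1(\Phi)=f_O(\Phi)$.
\end{proof}

\subsection{The action on functions of parameters}
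By Fact \ref{fact}(3) and Theorem \ref{thmcentre}, the map $z\mapsto i_P(z)\circ s_P$ identifies $Z_\lambda$ with $\Hom(\cW_\phi,\cP_\lambda)$. So $\End(\cP_\phi)$ acts on $\bigoplus_\lambda Z_\lambda$ by composition. The morphisms $i_P(z)$ act by multiplication. By transitivity, the morphisms $i_P(s_{P_1})$ act by splits.

\begin{lem}\label{lemfaith}
This action is faithful.
\end{lem}
\begin{proof}
We may extend scalars to $\C$. A projective representation is a summand of a sum of Bernstein's generators, which are induced from the families of unramified twists of cuspidal representations. By generic irreducibility, it embeds in a product of irreducible generic representations. So if $f\in\End(\cP_\phi)$ is non-zero, there is $v:\cP_\phi\to\pi$ with $\pi$ irreducible generic and $vf$ surjective. A non-zero map $\cW_\phi\to\pi$ lifts through $vf$, and $f$ does not kill the lift.
\end{proof}

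\begin{prop}\label{propmerge}
The component $\cP_\mu\to\cP_\lambda$ of $i_P(m_{P_1})$ acts as multiplication by a unit of $Z_\mu$, followed by \eqref{merge}.
\end{prop}
\begin{proof}
The identification $\Hom(\cW_G,i_PV)=\Hom(\cW_L,V)$ is natural in $V$. So we may assume that $G=\GL_n(F)$, $\mu=(\phi^1,\phi^2)$, and that the morphism is $m=m_P$ with $P$ maximal. We work over $\C$.

Let $x\in Y_\phi$ be in general position. Let $\pi$ be the irreducible representation with parameter $x$, and $v:\cW_G\to\pi$ a surjection. For $y\in Y_\mu$ above $x$, choose likewise $v_y:\cW_L\to\pi_y$. Both $i_P\pi_y$ and $i_{\bar P}\pi_y$ are isomorphic to $\pi$. Normalise isomorphisms $\theta_y,\bar\theta_y$ onto $\pi$ by
\[
\theta_y\,i_P(v_y)\,s_P=v=\bar\theta_y\,i_{\bar P}(v_y)\,s_{\bar P}.
\]
The $\mu$-component of $r_{\bar P}\pi$ is $\bigoplus_y\pi_y$. So on $\cP_\mu$ we have $vm=\sum_y\kappa(y)\,\theta_y\,i_P(v_y)$ for some scalars $\kappa(y)$. Composing with $i_P(z)s_P$ gives
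\[
(mz)(x)=\sum_y\kappa(y)z(y).
\]
It remains to compute $\kappa$. We have
\[
i_{\bar P}(v_y)\circ s_{\bar P}\,m=\sum_{y'}\kappa(y')\,\bar\theta_y^{-1}\theta_{y'}\,i_P(v_{y'}).
\]
Apply this to a function $\Phi$ supported in the open cell, and evaluate at $1$. Since $s_{\bar P}m$ is monic, the left side is $v_y(\int_{\bar U_P}\Phi)$. The term $y'$ on the right factors through an $L$-map $\pi_{y'}\to\pi_y$, so it vanishes unless $y'=y$. Thus $J=\kappa(y)\bar\theta_y^{-1}\theta_y$ is given on the open cell by integration over $\bar U_P$. It is therefore the standard intertwining operator, and
\[
J\circ i_P(v_y)s_P=\kappa(y)\,i_{\bar P}(v_y)s_{\bar P}.
\]

Now transpose this identity. The transpose of $J$ is the standard operator $i_{\bar P}\pi_y^\vee\to i_P\pi_y^\vee$ \cite[IV.1]{Wa}. The transpose of $i_P(v_y)s_P$ is a Whittaker functional on $i_P\pi_y^\vee$. Unfolding the integral defining $s_P$ shows that it agrees with the Jacquet integral on functions supported in the open cell, and these functions determine it. The same holds for $\bar P$. So $\kappa(y)^{-1}$ is Shahidi's local coefficient of $\pi_2^\vee\otimes\pi_1^\vee$, where $\pi_y=\pi_1\otimes\pi_2$.

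By \cite[Theorem 5.1]{Sh}, and \cite{HL} in characteristic $p$, this local coefficient is the Rankin--Selberg factor $\gamma(0,\pi_2^\vee\times\pi_1,\psi)=\gamma(\rho_1\otimes\rho_2^\vee)$. The equality holds up to fixed powers of $\sqrt q$ and of the $\det\rho_i(-1)$, which account for the choices of measures, Weyl representatives and $\psi^{\pm1}$. These factors are units of $Z_\mu$.
\end{proof}

Proposition \ref{propmerge} shows that \eqref{merge} lies in $Z_\lambda$. Together with Proposition \ref{propgen} and Lemma \ref{lemfaith}, it gives the following.

\begin{thm}\label{thmS}
The action on $\bigoplus_\lambda Z_\lambda$ identifies $\End_G(\cP_\phi)$ with $\cS_\phi$.
\end{thm}

\subsection{Twisting and gradings}\label{sstw}
Let $a$ be an automorphism of $G$ that permutes the factors and acts on entries by $F$-isomorphisms of fields. Let $\nu$ be a character of $G$. On functions on $G$, define
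\begin{equation}\label{deft}
(t\Phi)(a(g))=\nu(g)\Phi(g).
\end{equation}
Then $a(g)\,t=\nu(g)\,t\,g$. The operator $t$ carries $i_P\cW_L$ to $i_{a(P)}\cW_{a(L)}$ and commutes with the maps $s_P$. The Langlands correspondence is compatible with twists and with isomorphisms of fields. Hence conjugation by $t$ transforms elements of the $Z_\lambda$, and operators on them, by transport along the bijection $y\mapsto a(y\otimes\nu)$ of parameters.

A \textbf{$\Gamma$-grading} of a representation $V$ is a decomposition $V=\bigoplus_{b\in\Gamma}V^b$ with $gV^b=V^{b\delta(g)^{-1}}$, where we identify $\Gamma$ with $F^\times/C$. The support of a function in $i_P\cW_L$ has compact image under $\delta$, and this gives $i_P\cW_L$ a $\Gamma$-grading.

Every complex character $\eta$ of $\Gamma$ fixes $\phi$. So in each Hecke algebra the idempotent defining $\Rep_R(G)_\phi$ is unchanged by multiplication by $\eta\circ\delta$, and is therefore supported on $\delta^{-1}(C)$. Thus the $\phi$-component of a graded representation is graded. In particular, $\cP_\phi$ and $\End(\cP_\phi)$ are graded. Taking $a=1$ and $\nu=\eta\circ\delta$ in \eqref{deft} shows that the grading of $\cS_\phi$ is the one defined by the action of the $\eta$ on parameters.

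\section{The group $H$}\label{secH}
Now $G$ is again a Levi subgroup of $\GL_n(F)$. We use the notation of Section \ref{ssH}, and write $1$ for the trivial $K$-parameter of $H$.

\subsection{Parameters}\label{sspar}
We first justify the existence of $\tilde\alpha$. Put $I_\alpha=I_F\cap W_\alpha$. Since $I_\alpha/K$ is procyclic, $\alpha$ extends to $I_\alpha$. The extensions form a torsor under the character group of $I_\alpha/K$. This group is divisible, and Frobenius acts on it through a non-trivial power of $q$. So some extension is Frobenius invariant, and it extends to $W_\alpha$. After an unramified twist it has finite image. As $R$ is B\'ezout, we may take its matrix entries in $R$.

A point $\tau\in Y_1$ is a $W_F$-equivariant family of semisimple representations $\tau_\alpha$ of $W_\alpha/K$, of dimensions $e_\alpha$. By Clifford theory there is a bijection $Y_1\to Y_\phi$. Its $j$-th component is
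\begin{equation}\label{cliff}
\rho_j=\bigoplus_\alpha\Ind_{W_\alpha}^{W_F}(\tilde\alpha\otimes\tau_\alpha),
\end{equation}
where $\alpha$ runs over the orbits of constituents of $\phi_j$. It is compatible with direct sums. Twisting $\rho$ by a character $\eta$ of $\Gamma$ corresponds to twisting $\tau$ by $\eta\circ\delta$. Twisting $\rho$ by $\chi\in X$ corresponds to $\tau\mapsto a_\chi(\tau\otimes\nu_\chi)$, by the definition of $\nu_\chi$.

\begin{lem}\label{lemZ}
The bijection \eqref{cliff} identifies $Z_\phi$ with $Z_1$.
\end{lem}
\begin{proof}
The matrix $\rho_j(w)$ is made of blocks $\tilde\alpha(w')\otimes\tau_\alpha(w')$. So $Z_\phi\subset Z_1$ by Donkin's theorem.

Conversely, let $w\in W_\alpha$ and let $E_{11}$ be the first diagonal matrix unit. By Fourier inversion on a finite quotient of $K$, some $b\in R[K]$ acts as $E_{11}\tilde\alpha(w)^{-1}$ on $\alpha$ and as zero on the other constituents of $\phi_j$. Then $\rho_j(bw)$ and $\tau_\alpha(w)$ have the same characteristic polynomial, up to a power of $T$.
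\end{proof}

A composition $\lambda$ of $\phi$ gives a composition $\lambda^H$ of $1$: for each orbit $\alpha$, list its non-zero multiplicities in the successive parts of $\lambda$. Applying Lemma \ref{lemZ} to each part gives $Z_\lambda=Z_{\lambda^H}$.

\subsection{Comparison of gamma factors}
Let $\mu=(\phi^1,\phi^2)$ have two parts, and put $Z=Z_\mu$. Grade $Z$ by $\Z$, using the action of unramified twists on $\rho_1$. Let $\mathcal T\subset Z$ be the multiplicative set of elements whose highest and lowest homogeneous components are units. Long division shows that
\begin{equation}\label{division}
Z[\mathcal T^{-1}]\cap(Z\otimes_R\C)=Z .
\end{equation}

\begin{lem}\label{lemgamma}
Both $\gamma(\rho_1\otimes\rho_2^\vee)$ and its inverse lie in $Z[\mathcal T^{-1}]$.
\end{lem}
\begin{proof}
Let $d=\dim\rho_1$, fix a Frobenius element $\mathrm{Fr}$, and put $t=\det\rho_1(\mathrm{Fr})\in Z^\times$. For $y=(\rho_1,\rho_2)$, let $B(y)$ be the action of $\mathrm{Fr}$ on $\bigwedge^d(\rho_1\oplus\rho_2)/\bigwedge^d\rho_1$. Write $\det(T-B)=\sum_ib_iT^i$, with $b_i\in Z$, and put $\Delta=\det(t-B)$. The eigenvalues of $B$ have degree $<d$. So the highest component of $\Delta$ is a power of $t$, and the lowest is $\pm\det B$. Hence $\Delta\in\mathcal T$.

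Let $A:Z\to Z$ be the merge followed by the split, and put $\kappa=\gamma(\rho_1\otimes\rho_2^\vee)^{-1}$. For $y$ in general position,
\[
\sum_ib_i(y)\,(At^i)(y)=\sum_{y'}\kappa(y')\det\big(t(y')-B(y)\big),
\]
where $y'$ runs over the points with the same direct sum as $y$. If $y'\ne y$, then $\bigwedge^d\rho_1'$ is a stable line different from $\bigwedge^d\rho_1$, so $t(y')$ is an eigenvalue of $B(y)$. The right side is therefore $\kappa(y)\Delta(y)$. Thus $\kappa\Delta\in Z$.

The same argument applies with $\rho_1$ and $\rho_2$ exchanged. The resulting denominator is homogeneous for the total degree in $(\rho_1,\rho_2)$, so it also lies in $\mathcal T$. Twisting $\rho_2$ by $|\cdot|$ is a graded automorphism of $Z$. Finally, the functional equation gives
\[
\gamma(\rho_1\otimes\rho_2^\vee)=\det(\rho_1\otimes\rho_2^\vee)(-1)\cdot\gamma\big(\rho_2|\cdot|\otimes\rho_1^\vee\big)^{-1}.\qedhere
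\]
\end{proof}

\begin{prop}\label{propunit}
Let $\tau_1,\tau_2$ correspond to $\rho_1,\rho_2$ under \eqref{cliff}. Then
\[
u=\gamma(\rho_1\otimes\rho_2^\vee)\Big/\prod_{\alpha\in\Sigma/W_F}\gamma(\tau_{1,\alpha}\otimes\tau_{2,\alpha}^\vee)
\]
is a unit of $Z$.
\end{prop}
\begin{proof}
The $K$-invariants of $\rho_1\otimes\rho_2^\vee$ are $\bigoplus_\alpha\Ind_{W_\alpha}^{W_F}(\tau_{1,\alpha}\otimes\tau_{2,\alpha}^\vee)$. Their complement $V$ has no inertia invariants. Gamma factors are inductive up to a constant, so $u$ is a constant times $\varepsilon(0,V,\psi)$. Hence $u^{\pm1}$ is a regular function on $Y_\mu$, that is, an element of $Z\otimes\C$.

Apply Lemma \ref{lemgamma} over $F$ and over each $F_\alpha$. The grading of $Z$ induces a positive multiple of the grading used over $F_\alpha$. So $u^{\pm1}\in Z[\mathcal T^{-1}]$, and \eqref{division} concludes.
\end{proof}

\subsection{The equivariant isomorphism}
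Put $\cP^H=\bigoplus_\lambda\cP_{\lambda^H}$, where $\lambda$ runs over the compositions of $\phi$. Every composition of $1$ is some $\lambda^H$, so $\cP^H$ is a projective generator of $\Rep_R(H)_1$.

For $\chi\in X$, define $t_\chi$ on $\cP_\phi$ by \eqref{deft} with $(a,\nu)=(1,\chi\circ\delta)$. Define $t_\chi$ on $\cP^H$ by \eqref{deft} with $(a,\nu)=(a_\chi,\nu_\chi)$. In both cases $t_\chi$ sends the summand indexed by $\lambda$ to the one indexed by $\chi\lambda$, and preserves the $\Gamma$-grading. Moreover $t_{\chi\chi'}=t_\chi t_{\chi'}$; for $H$ this is the cocycle relation for $\nu$. So $X$ acts by conjugation on both endomorphism algebras.

\begin{thm}\label{thmiso}
There is an isomorphism $\End_G(\cP_\phi)\cong\End_H(\cP^H)$ that respects the $\Gamma$-gradings and the actions of $X$.
\end{thm}
\begin{proof}
Both algebras act faithfully on $\bigoplus_\lambda Z_\lambda=\bigoplus_\lambda Z_{\lambda^H}$. We show that their images coincide, using Theorem \ref{thmS} for $G$ and for $H$.

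A split for $G$ is a composite of splits for $H$, at most one for each orbit $\alpha$. By Proposition \ref{propunit}, a merge for $G$ is multiplication by a unit followed by a composite of merges for $H$. This gives one inclusion.

For the other, suppose that two consecutive parts have no constituent in common. Then the split separating them is the identity map, and the merge joining them is multiplication by a unit. With these operations we can cut every part into parts supported on a single orbit, and exchange adjacent parts supported on different orbits. So whenever $\lambda^H=\lambda'^H$, the identity $Z_\lambda\to Z_{\lambda'}$ lies in $\cS_\phi$. Now every split or merge for $H$ is, up to a unit, a split or merge for $G$ between compositions whose parts are each supported on one orbit. This gives the other inclusion.

By Section \ref{sstw}, the gradings and the actions of $X$ on both images are determined by the actions on parameters. These agree by Section \ref{sspar}.
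\end{proof}

We can now record that $\Rep_\Lambda(G)_\phi$ is a block, for $G$ of $\GL$-type. For $\Lambda=\C,k,\Zb_\ell$ this is \cite{BD,V2,He1}; see \cite[\S\S1.1.1, 1.2.1]{D2}. For $\Lambda=\Zb[1/p]$, Theorem \ref{thmiso} reduces it to $\phi=1$. That case follows from \cite{DL}: the depth zero category of a quasi-split tame group over $\Zb[1/p]$ is a block.

\section{Decomposition}\label{secDec}
\subsection{Restriction to $G'$}
In this subsection and the next, $G$ is of $\GL$-type, so that the results apply to $H$ as well. Put $G'=\ker\delta$ and $D=\delta(G)=C\times\Gamma_D$, with $\Gamma_D\subset\Gamma$. Define $X$, $C_\phi$, $N_\phi$ and $\Rep_\Lambda(G')_{[\phi]}$ as before, with $D$ in place of $F^\times$. Put $\Gamma_\phi=D/C_\phi$.

\begin{prop}\label{propres}
We have $\Rep_\Lambda(G')=\prod_{[\phi]}\Rep_\Lambda(G')_{[\phi]}$. The factor indexed by $[\phi]$ is equivalent to each of the following categories:
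\begin{enumerate}
\item $\Gamma_D$-graded objects of $\Rep_\Lambda(G)_\phi$, with a graded action of $X$ such that $g\,t_\chi=\chi(\delta g)\,t_\chi\,g$;
\item $\Gamma_\phi$-graded objects of $\Rep_\Lambda(G)_\phi$.
\end{enumerate}
The equivalence from (2) is $V\mapsto V^1|_{G'}$, where $V^1$ is the component of degree $1$.
\end{prop}
\begin{proof}
Representations of $G'$ are the same as $G$-equivariant sheaves on $G'\backslash G=D$ \cite[2.23]{BZ1}. So $\ind_{G'}^G$ is an equivalence onto the representations of $G$ with a compatible non-degenerate action of $C_c^\infty(D,\Lambda)$.

Let $\widehat C$ be the group of smooth characters of $C$. The pro-order of $C$ is invertible in $R$, so
\[
C_c^\infty(D,\Lambda)=\Lambda[\widehat C]\otimes C_c(\Gamma_D,\Lambda).
\]
Such an action is therefore a $\Gamma_D$-grading together with operators $t_\chi$, $\chi\in\widehat C$, as in (1). The components $V_\phi$ are graded by Section \ref{sstw}, and $t_\chi V_\phi=V_{\chi\phi}$. This gives the product decomposition. On the factor $[\phi]$, the functor $V\mapsto V_\phi$ is an equivalence onto (1), with quasi-inverse $\Lambda[\widehat C]\otimes_{\Lambda[X]}-$. Decomposing into eigenspaces for $X$, which is the dual of $C/C_\phi$, turns (1) into (2).

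Finally put $G^0=\delta^{-1}(C_\phi)$, and let $V$ be as in (2). Graded maps $V\to\ind_{G'}^GV'$ correspond to $G^0$-maps $V^1\to\ind_{G'}^{G^0}V'$. As $G^0/G'$ is compact, these correspond to $G'$-maps $V^1\to V'$. So $V\mapsto V^1|_{G'}$ is left adjoint, hence quasi-inverse, to $V'\mapsto(\ind_{G'}^GV')_\phi$.
\end{proof}

\subsection{The blocks of $\Rep_\Lambda(G')$}
\begin{thm}\label{thmblocks}
The blocks of $\Rep_\Lambda(G')_{[\phi]}$ are indexed by $D/N_\phi$ and are mutually equivalent. Their projective generators and endomorphism algebras are as in Theorem \ref{mainC}.
\end{thm}
\begin{proof}
Put $A=\cS_\phi\otimes\Lambda$. The generator $\cP_\phi$ is $\Gamma_\phi$-graded by support. By Proposition \ref{propres} and Theorem \ref{thmS}, $\Rep_\Lambda(G')_{[\phi]}$ is equivalent to the category of $\Gamma_\phi$-graded right $A$-modules. The shifts of $A$ correspond to the representations $\cP_\phi^b\otimes\Lambda$. So these form a generating family of finitely generated projectives, and
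\[
\Hom_{G'}(\cP^b_\phi\otimes\Lambda,\cP_\phi^{b'}\otimes\Lambda)=A^{b'/b}.
\]
A central element $z\in G$ gives an isomorphism $\cP_\phi^b\cong\cP_\phi^{b\delta(z)^{-1}}$. The elements $\delta(z)$ form a subgroup of finite index in $\Gamma_\phi$. It remains to determine the blocks. Put $\bar N=N_\phi/C_\phi$.

Let $\xi$ be a character of $\Gamma_\phi$ trivial on $\bar N$, so that $\xi$ fixes every point of $Y_\phi$. Twisting one irreducible constituent of a parameter by a general unramified character shows that $\xi$ fixes each constituent. So $\xi$ fixes every point of every $Y_\lambda$, and acts trivially on $\cS_\phi$. Thus all degrees of $A$ lie in $\bar N$. The category is then a product over $D/N_\phi$, and shifts give equivalences between the factors. We show that each factor is indecomposable.

A character that is trivial on all degrees occurring in $Z_\phi$ fixes every point of $Y_\phi$. So these degrees generate $\bar N$. As $\cW_\phi$ is finitely generated and projective, $Z_\phi$ is an $R$-module summand of a matrix algebra over a Hecke algebra. Hence each $Z_\phi^b$ is a projective $R$-module, and the same degrees occur in $Z_\phi\otimes\Lambda$.

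Let $e$ be a central idempotent of the factor indexed by a coset $c$. The ring $Z_\phi\otimes\Lambda$ embeds in the centre of the block $\Rep_\Lambda(G)_\phi$, so its only idempotents are $0$ and $1$. Therefore $e$ acts on each $\cW_\phi^b\otimes\Lambda$, $b\in c$, by $0$ or $1$. Since $\Hom_{G'}(\cW_\phi^b\otimes\Lambda,\cW_\phi^{b'}\otimes\Lambda)=Z_\phi^{b'/b}\otimes\Lambda$, the value does not depend on $b$. Replacing $e$ by $1-e$, we may assume that it is $0$.

The shifts of $e$ by $\bar N$ are central idempotents, and they are finite in number because the $\delta(z)$ fix $e$. Their supremum is invariant under shifts, so it is given by a central idempotent of $A$. This idempotent kills $\cW_\phi\otimes\Lambda$. Since $\Rep_\Lambda(G)_\phi$ is a block, it is zero. Hence $e=0$.
\end{proof}

Apply this to $H$ and the trivial $K$-parameter. Its stabiliser in $\widehat C$ is trivial, because $K$ maps onto $C$. Also $N_1=\delta(H)$, since a character of $\delta(H)$ that fixes an unramified character of each $W_\alpha$ is trivial on the norms from each $F_\alpha$. So $\Rep_\Lambda(H')_{[1]}$ is a single block, and it contains the trivial representation. It is thus the principal block of $H'$.

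\subsection{Reduction to twisted unipotent blocks}
Let $G$ again be a Levi subgroup of $\GL_n(F)$. The following theorem and Theorem \ref{thmblocks} prove Theorem \ref{mainA}.

\begin{thm}\label{thmred}
We have $\Rep_\Lambda(G')_{[\phi]}\simeq\prod_{F^\times/\delta(H)}\Rep_\Lambda(H'\rtimes X,\nu)_1$.
\end{thm}
\begin{proof}
Let $\mathcal C_G$ be the category in Proposition \ref{propres}(1). Let $\mathcal C_H$ be the category of $\Gamma$-graded objects of $\Rep_\Lambda(H)_1$ with a graded action of $X$ satisfying \eqref{twist} for $h\in H$. The projective generators $\cP_\phi\otimes\Lambda$ and $\cP^H\otimes\Lambda$ are objects of $\mathcal C_G$ and $\mathcal C_H$ respectively.

Let $\cP$ be either of them, and $A=\End(\cP)$. For $V$ in the corresponding category, $\Hom(\cP,V)$ is a graded $A$-module, with a compatible action $f\mapsto t_\chi ft_\chi^{-1}$ of $X$. This functor is an equivalence onto the $X$-equivariant $\Gamma$-graded $A$-modules. A quasi-inverse is $M\mapsto M\otimes_A\cP$, with the diagonal action of $X$. So Theorem \ref{thmiso} gives $\mathcal C_G\simeq\mathcal C_H$.

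An object of $\mathcal C_H$ decomposes according to the cosets of $\delta(H)/C$ in $\Gamma$. Hence $\mathcal C_H$ is a product, indexed by $F^\times/\delta(H)$, of copies of the same category with gradings in $\delta(H)/C$. By Proposition \ref{propres} for $H$, the functor $V\mapsto V^1|_{H'}$ is an equivalence from the $\delta(H)/C$-graded objects of $\Rep_\Lambda(H)_1$ to the principal block of $H'$. It commutes with twisting by $\nu_\chi$ and with transport by $a_\chi$. So it gives a bijection between the families $(t_\chi)$ satisfying \eqref{twist} on the two sides. Each copy is therefore $\Rep_\Lambda(H'\rtimes X,\nu)_1$.
\end{proof}

\subsection{Optimality}\label{ssopt}
We use one elementary computation. Suppose that a group contains a lattice $\mathcal L$ as a normal subgroup with finite quotient $Q$. For a complex representation $\pi$ of $Q$ we have
\begin{equation}\label{ext}
\Ext^1(1,\pi)=\Hom_Q(\mathcal L\otimes\C,\pi).
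\end{equation}

\begin{proof}[Proof of Theorem \ref{mainB}(1)]
Here $K$ is wild inertia and $C$ is a pro-$p$ group. If $p\nmid n$, then $X$ is a $p$-group killed by $n$, so it is trivial. Each block is then equivalent to the principal block of $H'$, which is its depth zero category by \cite{DL}.

Suppose that $p\mid n$. Let $\phi$ be a sum of $n$ distinct characters of $C$ that is stable under a character of order $p$. Extend these characters trivially on $\Gamma$. Then $H'$ is the diagonal torus of $\SL_n(F)$, the group $X\neq1$ permutes the coordinates freely, $\nu$ is trivial, and $N_\phi=F^\times$. So there is a single block. It consists of the modules over the group ring of $(\Z^{n-1}\times(\mathbb F_q^\times)^{n-1})\rtimes X$.

Extend scalars to $\C$. This group ring is finite and torsion-free over its central subring $\C[\Z^{n-1}]^X$. So the centre of every complex block has dimension $n-1$. By \eqref{ext}, there is a non-split extension between two non-isomorphic simple objects.

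Suppose that this is the depth zero category of a connected group $J$. The centre of the principal block of $J$ has dimension the split rank of $J$. The group $J$ also has a depth zero supercuspidal block \cite{Kr}, whose centre has dimension the split rank of the centre of $J$. So these ranks are equal, and $J$ is compact modulo its centre. Then the Bernstein centre separates the irreducible representations of $J$. There is thus no non-split extension between distinct ones, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}(2)]
Here $K=I_F$. Let $\chi$ be the quadratic character of $C$, and $\omega$ the unramified quadratic character of $F^\times$. Let $E_3,E_4$ be the ramified quadratic extensions defined by $\chi\omega$ and $\chi$. Put $\tilde\alpha_i=\Ind_{W_{E_i}}^{W_F}\theta_i$, where the $\theta_i$ are characters of finite order and of different depths, not Galois invariant on principal units. The restrictions $\alpha_i$ to $I_F$ are irreducible and distinct. Moreover $\chi\tilde\alpha_3\cong\omega\tilde\alpha_3$ and $\chi\tilde\alpha_4\cong\tilde\alpha_4$.

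Take $\phi=1\oplus\chi\oplus\alpha_3\oplus\alpha_4$. Then $H=(F^\times)^4$ and $X=\{1,\chi\}$. The automorphism $a_\chi$ exchanges the first two coordinates, and $\nu_\chi(h)=\omega(h_3)$. So our category consists of the modules over the crossed product of $\C[x^{\pm1},y^{\pm1},z^{\pm1}]$ by the involution $(x,y,z)\mapsto(y,x,-z)$. This involution acts freely on the torus. The category is therefore the block of modules over the ring $\mathcal O$ of invariants. This ring has dimension $3$, while its units modulo constants are the $(xy)^iz^{2j}$. So $\mathcal O$ is not a Laurent polynomial ring.

Suppose that this is the principal block of a reductive group $J$, and let $J^\circ$ be the group of points of its identity component. As $\mathcal O$ is commutative, the trivial representation has no non-split extension with another irreducible representation. If $J^\circ$ had a maximal proper parabolic subgroup $P$, then $C^\infty(P\backslash J^\circ)$ would give $\Ext^1_{J^\circ}(\pi,1)\neq0$ for a non-trivial irreducible $\pi$. Then $\Ext^1_J(\ind_{J^\circ}^J\pi,1)\ne0$, which is impossible.

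So $J^\circ$ has a unique maximal compact subgroup $J^1$, and $\mathcal L=J^\circ/J^1$ is a lattice. By \eqref{ext}, $\mathcal L$ is central in $J/J^1$. The torsion elements of $J/J^1$ then form a finite normal subgroup with free abelian quotient. Hence the principal block of $J$ consists of the modules over a Laurent polynomial ring. Its centre cannot be $\mathcal O$, a contradiction.
\end{proof}

\end{document}
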